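\documentclass[11pt]{article}

\usepackage[a4paper,left=2cm,right=2cm,top=1.5cm,bottom=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[explicit]{titlesec}
\titleformat{\section}{\centering\Large\bfseries}{\thesection\ --}{0.7em}{#1}
\titleformat{\subsection}{\centering\large\bfseries}{\thesubsection\ --}{0.4em}{#1}

\numberwithin{equation}{section}
\newtheorem{proposition}{\sffamily Proposition}[section]
\newtheorem{lemma}[proposition]{\sffamily Lemma}
\newtheorem{corollary}[proposition]{\sffamily Corollary}
\newtheorem*{theorem*}{\sffamily Theorem}
\newtheorem*{proposition*}{\sffamily Proposition}
\newtheorem*{corollary*}{\sffamily Corollary}
\newtheorem*{definition*}{\sffamily Definition}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\CH}{\mathcal{H}}
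\newcommand{\CX}{\mathcal{X}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\PI}{\mathsf{\Pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\irm}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}

\title{\bfseries The Anderson Hamiltonian on a surface by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short Hilbert space proof of Mouzard's theorem on the Anderson Hamiltonian $H$ on a compact surface, with or without boundary. The white noise is treated as a Gaussian matrix in the eigenbasis of the Laplacian. We obtain norm resolvent convergence and the estimate $\lambda_n(H)=\lambda_n+O(\lambda_n^s)$ for every $s>\frac12$, hence a Weyl law with remainder. The lower bound in the original statement needs a factor $1-\delta$: we show that it fails on the sphere without it.
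\end{abstract}

{\footnotesize\textbf{MSC 2020 --} 35J10; 60H25; 58J50}

\tableofcontents

\section*{Introduction}

Singular stochastic PDEs contain products that only make sense after a renormalisation. Regularity structures \cite{Hai} and paracontrolled calculus \cite{GIP} treat large classes of them in two steps: finitely many random objects are built from the noise, and the solution is then shown to be a continuous function of these objects. Both theories rest on a good deal of harmonic analysis, which has to be rebuilt on a manifold. For a single linear operator, one may hope to keep the two steps and do without this analysis.

\medskip

The operator considered here is the Anderson Hamiltonian
$$
H=-\Delta+\xi,
$$
where $\xi$ is a white noise in two dimensions. Allez and Chouk \cite{AC} defined it on the torus. Labbé \cite{Lab} and Gubinelli, Ugurcan and Zachhuber \cite{GUZ} gave other constructions, which extend to three dimensions. Mouzard \cite{Mou} treated compact surfaces, possibly with boundary, by developing a second order paracontrolled calculus from the heat semigroup. He compared the eigenvalues of $H$ with those of the Laplacian and deduced a Weyl law. On closed surfaces, Bailleul, Dang and Mouzard \cite{BDM} shortened the construction with a first order calculus and meromorphic Fredholm theory. Ferdinand, Mackowiak and Minguella \cite{FMM} recently used flow equations to obtain Weyl laws for related operators in flat space.

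\medskip

The simplest earlier construction known to us is the change of unknown $u=e^Xv$ of Hairer and Labbé \cite{HL}, applied to the quadratic form. Matsuda and van Zuijlen \cite{MvZ} used it on Euclidean domains, where they prove resolvent convergence and a Weyl law. Mouzard and Ouhabaz \cite{MO} gave a short account of the form on the torus and noted that it extends to manifolds; they do not address the eigenvalue bounds. This route requires the convergence of $X$ and of the Wick square of $\nabla X$ in Hölder--Besov spaces, along with the embedding, product and duality theorems for these spaces. In the setting of \cite{Mou}, all of this is needed on a curved surface and up to its boundary.

\medskip

The proof below uses no Besov space, paraproduct, Schauder estimate or hypercontractivity, and no cut-off has to be tuned to the size of the noise. The geometry enters only through the bound $p_t(x,x)\lesssim t^{-1}$ on the heat kernel and the Leibniz rule, so curvature and boundary require no extra work. The probability reduces to two estimates on finite Gaussian matrices, each proved in a few lines.

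\bigskip

{\noindent\large\textbf{Main results}}

\medskip

Let $M$ be a smooth compact Riemannian surface and $L=-\Delta$, with Dirichlet conditions if $M$ has a boundary. Let $(\lambda_n)_{n\ge1}$ be the eigenvalues of $L$. For a regularisation $\xi_\eps=\Phi(\eps L)\xi$ of the noise, set
$$
H_\eps:=L+\xi_\eps-c_\eps.
$$
The simplest counterterm is $c_\eps=-\IE[\xi_\eps\cdot(1+L)^{-1}\xi_\eps]$. We allow any \emph{admissible} counterterm, meaning one that differs from it by a convergent term; see Section \ref{SecNoise} for the precise assumptions. The function $c_\eps=\IE[\PI(X_\eps,\xi_\eps)]$ of \cite{Mou} is admissible, and with this choice we obtain the same operator as in that work.

\begin{theorem*}
There is a random self-adjoint operator $H$ on $L^2(M)$, bounded from below and with compact resolvent, such that $H_\eps\to H$ in the norm resolvent sense, in probability. Almost surely, its eigenvalues satisfy
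$$
\sup_{n\ge1}\frac{|\lambda_n(H)-\lambda_n|}{(1+\lambda_n)^{s}}<\infty
$$
for every $s>\frac12$. In particular, for every $\delta\in(0,1)$ there are finite random constants $m_\delta^\pm$ such that
$$
(1-\delta)\lambda_n-m_\delta^-\le\lambda_n(H)\le(1+\delta)\lambda_n+m_\delta^+\qquad\text{for all }n\ge1.
$$
\end{theorem*}

This is the main theorem of \cite{Mou} with a sharper error term and \textbf{one correction}. The lower bound is stated there as $\lambda_n-m_\delta^-\le\lambda_n(H)$, without the factor $1-\delta$. The last step in the proof of \cite[Proposition 2.12]{Mou} requires a lower bound on $\|\Gamma^{-1}u\|^2$ for a unit vector $u$, given that $\|\Gamma\|\le(1-\eta)^{-1}$. This bound is $(1-\eta)^2$, but $(1-\eta)^{-1}$ is used. The factor $1-\delta$ cannot be removed by another argument, as Proposition \ref{Sphere} shows.

\begin{proposition*}
On the round sphere, $\inf_{n\ge1}\big(\lambda_n(H)-\lambda_n\big)=-\infty$ almost surely.
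\end{proposition*}

The tail estimates of \cite{Mou} follow with the same correction, see Corollary \ref{Tails}. The Weyl law is unaffected, and Corollary \ref{Weyl} supplies a remainder.

\begin{corollary*}
Almost surely, for every $s>\frac12$,
$$
\big|\{n\ge1\ ;\ \lambda_n(H)\le\lambda\}\big|=\frac{\Vol(M)}{4\pi}\lambda+O(\lambda^s)\qquad\text{as }\lambda\to\infty.
$$
\end{corollary*}

\bigskip

{\noindent\large\textbf{Organisation of the paper}}

\medskip

Section \ref{SecTools} fixes the setting and proves the two Gaussian estimates. Section \ref{SecH} proves the theorem and its corollaries. The appendices serve only for the comparison with \cite{Mou}: Appendix \ref{AppCounter} checks that its counterterm is admissible, and Appendix \ref{AppSphere} treats the sphere.

\medskip

Several ingredients are borrowed. We write $H+1$ as $(1+B)^*(1+L)(1+B)$ plus a lower order term, with $B$ strictly triangular. Lampart and Schmidt \cite{LS} use such a factorisation for the Nelson model, where the number of bosons plays the role of our frequency scale. The operator $B$ is a sharp cut-off version of the paracontrolled ansatz of \cite{AC}. The change of unknown $\Gamma=(1+B)^{-1}$ and its use in the min-max principle follow \cite{GUZ,Mou}. Lemma \ref{Khintchine} is an instance of the noncommutative Khintchine inequality of Lust-Piquard and Pisier, with the proof given in \cite{Tro,vH}. Black, Drogin and Hernández \cite{BDH} applied that inequality to random Schrödinger equations.

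\section{Eigenfunctions and Gaussian matrices}\label{SecTools}

We first draw a few consequences from the diagonal bound on the heat kernel, then estimate linear and quadratic expressions in the noise. Functions are real-valued, except when we take resolvents. The constants in $\lesssim$ are deterministic and independent of $\eps$ and of the frequency indices.

\subsection{Geometric setting}

Let $(e_k)_{k\ge1}$ be an orthonormal basis of $L^2(M)$ with $Le_k=\lambda_ke_k$ and $\lambda_1\le\lambda_2\le\cdots$. Set
$$
A:=1+L,\qquad a_k:=1+\lambda_k.
$$
We write $\|\cdot\|$ for the norm of $L^2$ and of operators on $L^2$. For $t\in\mathbb R$, the space $\CH^t$ is the completion of the span of the $e_k$ for the norm $\|u\|_t:=\|A^{t/2}u\|$, and $\|\cdot\|_{t\to t'}$ is the norm of operators from $\CH^t$ to $\CH^{t'}$. Thus $\CH^1=H_0^1(M)$ and $\|u\|_1^2=\|u\|^2+\|\nabla u\|^2$. The embedding $\CH^t\subset\CH^{t'}$ is compact for $t>t'$, and Hölder's inequality gives $\|u\|_{\theta t}\le\|u\|^{1-\theta}\|u\|_t^\theta$ for $\theta\in[0,1]$. We fix exponents
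$$
s\in\Big(\frac12,\frac23\Big],\qquad\kappa:=s-\frac12,\qquad r:=2-2s\in[s,1).
$$

For $j\ge0$, let $I_j:=\{k\ ;\ 4^j\le a_k<4^{j+1}\}$. Let $\pi_j$ be the orthogonal projector onto the span of $(e_k)_{k\in I_j}$, and $P_j:=\sum_{i<j}\pi_i$. The heat kernel satisfies the classical bound
$$
p_t(x,x)=\sum_ke^{-t\lambda_k}e_k(x)^2\lesssim t^{-1}\qquad\text{for }t\in(0,1],\ x\in M,
$$
see \cite{Cha}; the Dirichlet case follows from the closed case by domain monotonicity. Taking $t=4^{-j}$ gives
\begin{equation}\label{Local}
\sum_{k\in I_j}e_k(x)^2\lesssim4^j.
\end{equation}
By integration, the Cauchy--Schwarz inequality and summation over the blocks, we deduce
\begin{equation}\label{Sums}
|I_j|\lesssim4^j,\qquad\|\pi_ju\|_{L^\infty}\lesssim2^j\|\pi_ju\|,\qquad\sum_{a_k<4^j}a_k^{-s}e_k(x)^2\lesssim4^{j(1-s)},\qquad\sum_ka_k^{-5/4}e_k(x)^2\lesssim1.
\end{equation}
We identify a function or a distribution with the operator of multiplication by it.

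\begin{lemma}\label{Mult}
For $0\le\theta<2s-1$, we have $\|f\|_{s\to-s}\lesssim\|f\|_{-\theta}$.
\end{lemma}

\begin{proof}
Let $u=\pi_iu$ and $v=\pi_jv$ be unit vectors. By \eqref{Sums} and the Leibniz rule, $\|uv\|\lesssim2^{\min(i,j)}$ and $\|uv\|_1\lesssim2^{i+j}$. Hence $\|uv\|_\theta\lesssim2^{(i+j)(1+\theta)/2}$. Since $\frac{1+\theta}2<s$, summing over the blocks gives $\|uv\|_\theta\lesssim\|u\|_s\|v\|_s$ for all $u,v\in\CH^s$, and the claim follows by duality.
\end{proof}

\subsection{Two estimates on the noise}\label{SecNoise}

Let $(\gamma_k)$ be independent standard Gaussian variables. The white noise is $\xi(f):=\sum_k\gamma_k\langle f,e_k\rangle$ for $f\in L^2$. For $\eps\in(0,1]$, let $\Phi_\eps e_k=\phi_{\eps,k}e_k$, where the real numbers $\phi_{\eps,k}$ satisfy
$$
\sup_{\eps,k}|\phi_{\eps,k}|<\infty,\qquad\sum_k\phi_{\eps,k}^2<\infty\ \text{ for each }\eps,\qquad\lim_{\eps\to0}\phi_{\eps,k}=1\ \text{ for each }k.
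$$
This covers $e^{-\eps L}$ and sharp spectral cut-offs. It also covers the regularisations $\Phi(\eps L)$ of \cite{Mou}, whose kernel bounds imply the first two conditions. The function $\xi_\eps:=\sum_k\phi_{\eps,k}\gamma_ke_k$ is almost surely in $L^2$, and $\xi_\eps(f):=\langle\xi_\eps,f\rangle=\xi(\Phi_\eps f)$. We put $\Phi_0:=1$ and $\xi_0:=\xi$, so that $\IE[\xi_\eps(f)^2]\lesssim\|f\|^2$ for all $\eps\in[0,1]$. For $\eps>0$, the function
$$
g_\eps:=\IE\big[\xi_\eps\cdot A^{-1}\xi_\eps\big]=\sum_k\phi_{\eps,k}^2a_k^{-1}e_k^2
$$
is bounded, by \eqref{Local}.

\begin{definition*}
A deterministic family $(c_\eps)_{\eps>0}$ is admissible if, for every $\theta>0$, the distributions $-(c_\eps+g_\eps)$ belong to $\CH^{-\theta}$ and converge there as $\eps\to0$. The limit is denoted by $\beta$.
\end{definition*}

For $c_\eps=-g_\eps$ we have $\beta=0$. If $F,F'$ are functions of $A$ of finite rank, then $F\xi_\eps F'$ makes sense even for $\eps=0$: it is the finite Gaussian matrix given by $\langle u,F\xi_\eps F'v\rangle=\xi_\eps(Fu\cdot F'v)$.

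\begin{lemma}\label{Khintchine}
Let $Fe_k=f_ke_k$ define an operator of finite rank $d$, and set $\rho(F)^2:=\sup_x\sum_kf_k^2e_k(x)^2$. Uniformly in $F$, in $\eps\in[0,1]$ and in the integer $p\ge1$,
$$
\IE\big[\|F\xi_\eps F\|^{2p}\big]^{\frac1{2p}}\lesssim\sqrt p\ d^{\frac1{2p}}\,\rho(F)\,\|F\|.
$$
\end{lemma}

\begin{proof}
Let $Y:=F\xi_\eps F$ and $\sigma^2:=\|\IE Y^2\|$. We have $\sigma\lesssim\rho(F)\|F\|$, because
$$
\IE\|Yu\|^2=\sum_kf_k^2\,\IE\big[\xi_\eps(e_kFu)^2\big]\lesssim\sum_kf_k^2\|e_kFu\|^2\le\rho(F)^2\|F\|^2\|u\|^2.
$$
Write $Y$ as a finite sum $\sum_i\zeta_iY_i$, with independent standard Gaussian variables $\zeta_i$ and deterministic symmetric $d\times d$ matrices $Y_i$. Then $\sum_iY_i^2=\IE Y^2$. For even $m\ge2$, Gaussian integration by parts gives
$$
\IE\tr Y^{m+2}=\sum_i\sum_{h=0}^m\IE\tr\big(Y_iY^hY_iY^{m-h}\big)\le(m+1)\sum_i\IE\tr\big(Y_i^2Y^m\big)\le(m+1)\sigma^2\,\IE\tr Y^m.
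$$
For the first inequality, compute the trace in an eigenbasis of $Y$ and use $x^hy^{m-h}\le\frac hmx^m+\frac{m-h}my^m$. Starting from $\IE\tr Y^2\le d\sigma^2$, we get $\IE\|Y\|^{2p}\le\IE\tr Y^{2p}\le d(2p\sigma^2)^p$.
\end{proof}

\begin{lemma}\label{Wick}
Let $K(x,y)=\sum_mf_m(x)h_m(y)$ be a finite sum with $f_m,h_m\in L^2$. For $\eps\in[0,1]$,
$$
\Var\Big(\sum_m\xi_\eps(f_m)\xi_\eps(h_m)\Big)\lesssim\|K\|_{L^2(M\times M)}^2.
$$
\end{lemma}

\begin{proof}
For $\eps=0$, Wick's formula shows that the variance is the integral of $K(x,y)^2+K(x,y)K(y,x)$, which is at most $2\|K\|_{L^2(M\times M)}^2$. For $\eps>0$, apply this to $(\Phi_\eps\otimes\Phi_\eps)K$.
\end{proof}

\section{The Anderson Hamiltonian}\label{SecH}

Split the matrix of the noise into its strictly lower triangular, strictly upper triangular and diagonal blocks, $\xi_\eps=T+T^*+D$. With $B:=A^{-1}T$, completing the square gives
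$$
A+\xi_\eps-c_\eps=(1+B)^*A(1+B)+R,\qquad R:=D-T^*A^{-1}T-c_\eps.
$$
In Section \ref{SecRenorm} we show that $B$ and $R$ converge, the first as a smoothing operator and the second as an operator of lower order than $A$. In Section \ref{SecForm} we show that the right-hand side defines a self-adjoint operator which depends continuously on $(B,R)$. The eigenvalues are estimated in Section \ref{SecSpec}.

\subsection{Renormalisation}\label{SecRenorm}

For $\eps\in[0,1]$ and $j\ge0$, consider the finite matrices
$$
T_j:=\pi_j\xi_\eps P_j,\qquad D_j:=\pi_j\xi_\eps\pi_j,\qquad W_j:=T_j^*A^{-1}T_j.
$$
We add a superscript $\eps$ when needed. Let $S_j$ be the deterministic symmetric operator on $L^2$ given by
$$
\langle u,S_ju\rangle:=\sum_{k\in I_j}a_k^{-1}\|\Phi_\eps(e_ku)\|^2.
$$
Then $\IE W_j=P_jS_jP_j$, and $\|S_j\|\lesssim1$ by \eqref{Local}. The renormalised contribution of the scale $j$ is
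$$
R_j:=D_j-W_j+S_j.
$$

\begin{proposition}\label{Scales}
Uniformly in $\eps\in[0,1]$ and $j\ge0$,
$$
\IE\|A^{-1}T_j\|_{0\to r}+\IE\|R_j\|_{s\to-s}\lesssim2^{-\kappa j}.
$$
For fixed $j$, both $\IE\|A^{-1}(T_j^\eps-T_j^0)\|_{0\to r}$ and $\IE\|R_j^\eps-R_j^0\|_{s\to-s}$ tend to $0$ with $\eps$.
\end{proposition}

\begin{proof}
The norms $\|A^{-1}T_j\|_{0\to r}$ and $\|D_j\|_{s\to-s}$ are at most $4^{-sj}\|P_{j+1}\xi_\eps P_{j+1}\|$. Apply Lemma \ref{Khintchine} with $F=P_{j+1}$, for which $d\lesssim4^j$ and $\rho(F)\lesssim2^j$, and with a fixed $p\ge1/\kappa$. It bounds their expectations by a constant times $2^{j(1-2s+1/p)}\le2^{-\kappa j}$.

It remains to bound $S_j-\IE W_j$ and $W_j-\IE W_j$. Since $\|1-P_j\|_{s\to0}\le2^{-sj}$, we have
$$
\|S_j-P_jS_jP_j\|_{s\to-s}\lesssim2^{-sj}.
$$
The entries $\langle e_k,W_je_l\rangle$ vanish unless $a_k,a_l<4^j$, in which case they equal $\sum_{m\in I_j}a_m^{-1}\xi_\eps(e_me_k)\xi_\eps(e_me_l)$. Apply Lemma \ref{Wick} with the kernel $e_k(x)G_j(x,y)e_l(y)$, where $G_j(x,y):=\sum_{m\in I_j}a_m^{-1}e_m(x)e_m(y)$. Together with \eqref{Sums}, this gives the Hilbert--Schmidt bound
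\begin{equation}\label{HSbound}
\begin{aligned}
\IE\big\|A^{-\frac s2}(W_j-\IE W_j)A^{-\frac s2}\big\|_\HS^2&\lesssim\iint\sum_{a_k,a_l<4^j}a_k^{-s}e_k(x)^2\,a_l^{-s}e_l(y)^2\,G_j(x,y)^2\,\drm x\,\drm y\\
&\lesssim4^{2j(1-s)}\sum_{m\in I_j}a_m^{-2}\lesssim4^{j(1-2s)}=4^{-2\kappa j}.
\end{aligned}
\end{equation}
The first claim follows.

Now fix $j$. Each $\xi_\eps(e_ke_l)$ converges to $\xi(e_ke_l)$ in $L^2(\IP)$, so the finite matrices $T_j,D_j,W_j$ converge in $L^1(\IP)$. Since $\Phi_\eps\to1$ strongly, $S_j^\eps\to S_j^0$ strongly on $L^2$. As $A^{-s/2}$ is compact, $\|S_j^\eps-S_j^0\|_{s\to-s}\to0$.
\end{proof}

We have renormalised with the operator $S_\eps:=\sum_jS_j^\eps$, whereas $H_\eps$ is renormalised with a function. For $\eps>0$ this sum converges as a bounded form on $\CH^s$, by Lemma \ref{Mult} and the identity $\langle u,S_\eps u\rangle=\sum_l\phi_{\eps,l}^2\|e_lu\|_{-1}^2$. The two renormalisations agree in the limit.

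\begin{proposition}\label{Mean}
We have $\|g_\eps-S_\eps\|_{s\to-s}\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
For $u\in\CH^s$, set $u_{kl}:=\langle ue_k,e_l\rangle=u_{lk}$. By Parseval's identity,
$$
\langle u,(g_\eps-S_\eps)u\rangle=\sum_{k,l}a_k^{-1}(\phi_{\eps,k}^2-\phi_{\eps,l}^2)u_{kl}^2=\sum_{k<l}\frac{a_l-a_k}{a_ka_l}(\phi_{\eps,k}^2-\phi_{\eps,l}^2)u_{kl}^2.
$$
In absolute value this is at most $\eta_\eps N(u)^2$, where
$$
\eta_\eps:=\sup_{k<l}a_l^{-1/4}|\phi_{\eps,k}^2-\phi_{\eps,l}^2|,\qquad N(u)^2:=\sum_{k<l}a_k^{-1}a_l^{-3/4}(a_l-a_k)u_{kl}^2.
$$
The assumptions on $\phi_{\eps,k}$ give $\eta_\eps\to0$, so it suffices to prove $N(u)\lesssim\|u\|_s$.

Suppose first that $u$ is a finite combination of eigenfunctions, and set $w_{kl}:=\langle e_k\nabla u,\nabla e_l\rangle$. From $\lambda_lu_{kl}=\langle\nabla(ue_k),\nabla e_l\rangle$ we get $(a_l-a_k)u_{kl}=w_{kl}-w_{lk}$. By Cauchy--Schwarz,
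$$
N(u)^4\le\Big(\sum_{k,l}a_k^{-5/4}u_{kl}^2\Big)\Big(\sum_{k<l}a_k^{-3/4}a_l^{-3/2}(w_{kl}-w_{lk})^2\Big).
$$
For $k<l$, the last weight is at most $a_k^{-5/4}a_l^{-1}$ and at most $a_l^{-5/4}a_k^{-1}$. The second factor is therefore at most $2\sum_{k,l}a_k^{-5/4}a_l^{-1}w_{kl}^2$. The vector fields $a_l^{-1/2}\nabla e_l$ are orthogonal with norm at most $1$, so Bessel's inequality in $l$ and \eqref{Sums} give
$$
N(u)^4\le2\Big(\sum_ka_k^{-5/4}\|e_ku\|^2\Big)\Big(\sum_ka_k^{-5/4}\|e_k\nabla u\|^2\Big)\lesssim\|u\|^2\|\nabla u\|^2.
$$
For general $u\in\CH^s$, Minkowski's inequality yields $N(u)\le\sum_jN(\pi_ju)\lesssim\sum_j2^{j/2}\|\pi_ju\|\lesssim\|u\|_s$.
\end{proof}

\begin{definition*}
Let $\CX$ be the Banach space of pairs $\Xi=(B,R)$ of bounded operators $B:L^2\to\CH^r$ and $R:\CH^s\to\CH^{-s}$ such that $R$ is symmetric and $B$ is strictly triangular, that is $\pi_jB=\pi_jBP_j$ for all $j$. Its norm is $\|\Xi\|_\CX:=\|B\|_{0\to r}+\|R\|_{s\to-s}$. The enhanced noise and its regularisation are
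$$
\Xi_0:=\Big(\sum_jA^{-1}T_j^0\,,\ \sum_jR_j^0+\beta\Big),\qquad\Xi_\eps:=\Big(\sum_jA^{-1}T_j^\eps\,,\ \sum_jR_j^\eps-S_\eps-c_\eps\Big).
$$
\end{definition*}

By Proposition \ref{Scales}, these series converge absolutely almost surely, and we can pass to the limit in $\eps$ by dominated convergence in $j$. By Proposition \ref{Mean} and Lemma \ref{Mult}, the term $-S_\eps-c_\eps=(g_\eps-S_\eps)-(c_\eps+g_\eps)$ tends to $\beta$. Hence
\begin{equation}\label{Conv}
\lim_{\eps\to0}\IE\|\Xi_\eps-\Xi_0\|_\CX=0.
\end{equation}

\subsection{Form domain and self-adjointness}\label{SecForm}

To any $\Xi=(B,R)\in\CX$ we associate the number $\chi:=1+\|\Xi\|_\CX$ and the quadratic form
$$
q(u):=\|u+Bu\|_1^2+\langle u,Ru\rangle\qquad\text{on}\qquad\CQ:=\{u\in L^2\ ;\ u+Bu\in\CH^1\}.
$$
It is well defined because $\CQ\subset\CH^r\subset\CH^s$. We use the KLMN theorem \cite[Theorem X.17]{RS}: if $q_0$ is a closed, densely defined, nonnegative form and $q_1$ is a symmetric form with $|q_1(u)|\le\frac12q_0(u)+C\|u\|^2$, then $q_0+q_1$, on the domain of $q_0$, is the closed form of a unique self-adjoint operator bounded from below. By Lemma \ref{Mult} and interpolation, this defines $H_\eps$ with form domain $\CH^1$. It is the usual operator when $\xi_\eps-c_\eps$ is bounded.

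\begin{proposition}\label{Operator}
The form $q$ is the closed form of a self-adjoint operator $H(\Xi)+1$, which is bounded from below and has compact resolvent. The map $\Xi\mapsto(H(\Xi)+\irm)^{-1}$ is continuous from $\CX$ to the bounded operators from $L^2$ to $\CH^r$.
\end{proposition}

\begin{proof}
The operator $1+B$ is injective. Indeed, if $j$ is the first index such that $\pi_ju\neq0$, then $\pi_j(u+Bu)=\pi_ju$. For each $t\in[0,r]$, the operator $B$ is compact on $\CH^t$. By the Fredholm alternative,
$$
\Gamma:=(1+B)^{-1}
$$
is bounded on $\CH^t$, and as such it depends continuously on $\Xi$. It follows that $\CQ=\Gamma\CH^1$ is dense in $L^2$, that $q_0(u):=\|u+Bu\|_1^2$ is closed on $\CQ$, and that $\CQ$ embeds compactly in $L^2$.

Let $u\in\CQ$ with $\|u\|=1$, and $v:=u+Bu$. Then $\|v\|\le\chi$ and $\|u\|_s\le\|v\|_s+\chi\le\chi^{1-s}\|v\|_1^s+\chi$. Therefore
\begin{equation}\label{Relative}
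|\langle u,Ru\rangle|\le2\chi^{3-2s}q_0(u)^s+2\chi^3.
\end{equation}
Since $s<1$, the KLMN theorem applies. The resolvent is compact because the embedding of $\CQ$ is.

The operator $A+\Gamma^*(R-1+\irm)\Gamma$ from $\CH^1$ to $\CH^{-1}$ is a compact perturbation of $A$. It is injective, since the imaginary part of its form at $v$ is $\|\Gamma v\|^2$, and so it is invertible. Setting $u=\Gamma v$ in the weak formulation of $(H(\Xi)+\irm)u=f$ gives
$$
(H(\Xi)+\irm)^{-1}=\Gamma\big(A+\Gamma^*(R-1+\irm)\Gamma\big)^{-1}\Gamma^*.
$$
Each of the three factors is continuous in $\Xi$.
\end{proof}

\begin{proposition}\label{Square}
For $\eps>0$, we have $H(\Xi_\eps)=H_\eps$ almost surely.
\end{proposition}

\begin{proof}
Let $(B,R)=\Xi_\eps$. By Lemma \ref{Mult}, $\|A^{-1}T_ju\|_1\lesssim2^{-j(1-s)}\|\xi_\eps\|\|u\|_s$. Thus $B$ maps $\CH^s$ into $\CH^1$, and $\CQ=\CH^1$. For $u\in\CH^1$, the vectors $A^{-1}T_ju$ lie in distinct blocks, so
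$$
\|u+Bu\|_1^2=\|u\|_1^2+\sum_j\langle u,(2T_j+W_j)u\rangle,\qquad\langle u,Ru\rangle=\sum_j\langle u,(D_j-W_j)u\rangle-\langle u,c_\eps u\rangle.
$$
Moreover $\sum_{j<J}\langle u,(2T_j+D_j)u\rangle=\langle P_Ju,\xi_\eps P_Ju\rangle$, which tends to $\langle u,\xi_\eps u\rangle$ as $J\to\infty$. Adding the two identities gives $q(u)=\|u\|_1^2+\langle u,(\xi_\eps-c_\eps)u\rangle$, the form of $H_\eps+1$.
\end{proof}

\begin{definition*}
The Anderson Hamiltonian is $H:=H(\Xi_0)$.
\end{definition*}

The formulas for $\Xi_0$, $q$ and $\CQ$ do not involve $s$, so $H$ does not depend on it. By \eqref{Conv} and the last two propositions, $(H_\eps+\irm)^{-1}$ converges in probability to $(H+\irm)^{-1}$, in the norm of operators from $L^2$ to $\CH^t$ for every $t<1$. This proves the first part of the theorem.

\subsection{Spectral estimates}\label{SecSpec}

\begin{proposition}\label{Eigen}
For every $\Xi\in\CX$ and $n\ge1$,
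$$
-4\chi^{3-2s}a_n^s-10\chi^5\le\lambda_n\big(H(\Xi)\big)-\lambda_n\le5\chi^3a_n^s.
$$
\end{proposition}

\begin{proof}
Let $E_n$ be the span of $e_1,\dots,e_n$. By the min-max principle, $\lambda_n(H(\Xi))+1$ is at most the supremum of $q$ over the unit vectors of $\Gamma E_n$, and at least its infimum over the unit vectors of $\CQ\cap E_{n-1}^\perp$. For a unit vector $u\in\CQ$, write $v:=u+Bu$ and $y:=\|v\|_1^2$.

Suppose that $v\in E_n$. Projecting $v=u+Bu$ onto $E_n$ gives $\sqrt y\le a_n^{1/2}+(\chi-1)a_n^{s-1/2}$. Hence
$$
y\le a_n+(\chi^2-1)a_n^s\le\chi^2a_n,
$$
and \eqref{Relative} yields $q(u)\le a_n+5\chi^3a_n^s$.

Suppose now that $u\perp E_{n-1}$, so that $\|u\|_{-1}\le a_n^{-1/2}$ and $\|u\|_{-r}\le a_n^{s-1}$. Then
$$
a_n^{-1/2}\sqrt y\ge\langle v,u\rangle=1+\langle Bu,u\rangle\ge1-\chi a_n^{s-1},
$$
which implies $y\ge a_n-2\chi a_n^s$. With $t:=\max(y-a_n,0)$, we thus have $y\ge a_n+t-2\chi a_n^s$ and $y^s\le a_n^s+t^s$. Setting $\Lambda:=2\chi^{3-2s}$, we get from \eqref{Relative}
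$$
q(u)\ge a_n-(2\chi+\Lambda)a_n^s-2\chi^3+(t-\Lambda t^s).
$$
Finally $2\chi\le\Lambda$ and $t-\Lambda t^s\ge-\Lambda^{1/(1-s)}\ge-8\chi^5$, because $s\le\frac23$.
\end{proof}

Applied to $\Xi_0$ along a sequence $s\downarrow\frac12$, this gives the first eigenvalue estimate of the theorem. For the second, take $s=\frac23$ and use $ta^{2/3}\le\delta a+\delta^{-2}t^3$ for $a,t\ge0$. We obtain the explicit constants
\begin{equation}\label{Constants}
m_\delta^-=75\,\delta^{-2}\chi^5,\qquad m_\delta^+=126\,\delta^{-2}\chi^9,\qquad\chi=1+\|\Xi_0\|_\CX.
\end{equation}
The theorem is proved. We turn to its consequences.

\begin{corollary}\label{Tails}
There are $C,h>0$ such that, for all $n\ge1$, $\delta\in(0,1)$ and $t\ge0$,
$$
\IP\big(\lambda_n(H)\le(1-\delta)\lambda_n-t\big)\le Ce^{-h(\delta^2t)^{1/5}},\qquad\IP\big(\lambda_n(H)\ge(1+\delta)\lambda_n+t\big)\le Ce^{-h(\delta^2t)^{1/9}}.
$$
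\end{corollary}

\begin{proof}
Take $s=\frac23$ and repeat the proof of Proposition \ref{Scales} in $L^{2p}(\IP)$, for $p\ge6$. Lemma \ref{Khintchine} costs a factor $\sqrt p$. A polynomial $Z$ of degree two in Gaussian variables satisfies $\|Z\|_{L^{2p}(\IP)}\le(2p-1)\|Z\|_{L^2(\IP)}$, see \cite[Theorem 5.10]{Jan}. By Minkowski's inequality, the Hilbert--Schmidt norm in \eqref{HSbound} then costs a factor $2p$. Thus $\|\chi\|_{L^{2p}(\IP)}\lesssim p$, so $\chi$ has a finite exponential moment. We conclude with \eqref{Constants} and Markov's inequality.
\end{proof}

\begin{corollary}\label{Weyl}
Almost surely, $|\{n\ ;\ \lambda_n(H)\le\lambda\}|=\frac{\Vol(M)}{4\pi}\lambda+O(\lambda^s)$ for every $s>\frac12$.
\end{corollary}

\begin{proof}
The Weyl law for the Laplacian holds with remainder $O(\lambda^{1/2})$, see \cite[Section 17.5]{Hor}. Equivalently, $\lambda_n=4\pi n/\Vol(M)+O(n^{1/2})$. Proposition \ref{Eigen} gives $\lambda_n(H)=4\pi n/\Vol(M)+O(n^s)$, and it remains to invert this relation.
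\end{proof}

\appendix

\section{The paracontrolled counterterm}\label{AppCounter}

The counterterm of \cite{Mou} is $c_\eps=\IE[\PI(X_\eps,\xi_\eps)]$, where $X_\eps=-\psi(L)\xi_\eps$ and $\psi(\lambda)=\int_0^1e^{-t\lambda}\drm t$. We only use the definition of the resonant product $\PI$, which we now recall. A standard family of order $|I|+m$ is given for $t\in(0,1]$ by
$$
Q_t=t^{|I|/2}V_I\,\varphi(tL),\qquad Q_t^\bullet=\varphi(tL)\,t^{|I|/2}V_I.
$$
Here $V_I$ is a product of $|I|$ smooth vector fields, $m\ge0$ is an integer, and $\varphi(x)$ is $x^{m/2}e^{-x}$ times a polynomial. By construction \cite[Section 1.3.1]{Mou}, the difference $fg-\PI(f,g)$ is a finite linear combination of one term $\varphi(L)\big(\varphi(L)f\cdot\varphi(L)g\big)$ and of terms
$$
\int_0^1Q_t^{1\bullet}\big(Q_t^2f\cdot Q_t^3g\big)\frac{\drm t}t,
$$
where the $Q^i$ are standard families and $Q^1$ has order at least $1$.

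\begin{proposition}
The family $c_\eps=\IE[\PI(X_\eps,\xi_\eps)]$ is admissible.
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$ and $\nu:=\theta/8$. The sequences $\omega=(\phi_{\eps,k}^2)_{k\ge1}$ form a Cauchy family, as $\eps\to0$, for the norm $|\omega|:=\sup_ka_k^{-\nu}|\omega_k|$. Each term of $c_\eps+g_\eps$ is linear in $\omega$, so it suffices to bound its norm in $\CH^{-\theta}$ by a constant times $|\omega|$. For the term
$$
\IE[X_\eps\xi_\eps]+g_\eps=\sum_k\omega_k\big(a_k^{-1}-\psi(\lambda_k)\big)e_k^2,
$$
this follows from $|a_k^{-1}-\psi(\lambda_k)|\lesssim a_k^{-2}$ and \eqref{Sums}.

Elliptic regularity and the Sobolev embedding give $\|V_Ih\|_{L^\infty}\lesssim\|h\|_{|I|+1+\nu}$. For any standard family, we deduce
$$
\sum_ka_k^{\nu-1}|Q_te_k(x)|^2=\sup_{\|h\|\le1}\big|Q_tA^{\frac{\nu-1}2}h(x)\big|^2\lesssim t^{|I|}\big\|A^{\frac{|I|}2+\nu}\varphi(tL)\big\|^2\lesssim t^{-2\nu}.
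$$
Since $\psi(\lambda_k)\lesssim a_k^{-1}$, the Cauchy--Schwarz inequality shows that
$$
f_t:=\IE\big[Q_t^2X_\eps\cdot Q_t^3\xi_\eps\big]=-\sum_k\omega_k\psi(\lambda_k)\,Q_t^2e_k\cdot Q_t^3e_k
$$
satisfies $\|f_t\|_{L^\infty}\lesssim t^{-2\nu}|\omega|$. Taking $t=1$ settles the term without an integral. By the Leibniz rule, each $t^{|J|/2}V_Jf_t$ obeys the same bound. Consequently
$$
\|Q_t^{1\bullet}f_t\|\lesssim t^{-2\nu}|\omega|,\qquad\|Q_t^{1\bullet}f_t\|_{-1}\lesssim t^{\frac12-2\nu}|\omega|.
$$
The second bound uses that $Q^1$ has order at least $1$. If $m\ge1$, then $\|\varphi(tL)\|_{0\to-1}\lesssim t^{1/2}$. If $|I|\ge1$, then the outermost vector field is bounded from $L^2$ to $\CH^{-1}$. By interpolation, $\|Q_t^{1\bullet}f_t\|_{-\theta}\lesssim t^{\theta/4}|\omega|$, which is integrable against $\drm t/t$.
\end{proof}

\section{The round sphere}\label{AppSphere}

On the sphere, the noise splits a multiple eigenvalue of the Laplacian by a power of its multiplicity, while the renormalisation only shifts it by a logarithm. This rules out a bound $\lambda_n(H)\ge\lambda_n-m$.

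\begin{proposition}\label{Sphere}
Let $M$ be the unit sphere, with any admissible counterterm. For $n=\ell^2+1$,
$$
\lim_{\ell\to\infty}\IP\big(\lambda_n(H)\le\lambda_n-\ell^{1/3}\big)=1.
$$
In particular, $\inf_{n\ge1}\big(\lambda_n(H)-\lambda_n\big)=-\infty$ almost surely.
\end{proposition}

\begin{proof}
Let $\CY_m$ be the space of spherical harmonics of degree $m$. It has dimension $2m+1$ and eigenvalue $m(m+1)$, and the kernel of its projector equals $\frac{2m+1}{4\pi}$ on the diagonal. In particular $\lambda_n=\ell(\ell+1)$. Let $E:=\bigoplus_{m\le\ell}\CY_m$, and let $\CV$ be the symmetric operator on $E$ with $\langle v,\CV v\rangle=\xi(v^2)+\beta(v^2)$. Products of two elements of $E$ have degree at most $2\ell$. In $\CV$ we may therefore replace $\beta$ by its projection $\beta'$ onto these degrees, and $\|\beta'\|\lesssim\ell^{1/20}$ since $\beta\in\CH^{-1/20}$. We call an event \emph{likely} if its probability tends to $1$ as $\ell\to\infty$.

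\medskip

\noindent\textbf{Step 1: a weighted bound on $\CV$.} Let $F:=(\lambda_n+\ell-L)^{-1/2}$ on $E$ and $F:=0$ on $E^\perp$. Then $\|F\|=\ell^{-1/2}$ and
$$
\rho(F)^2=\frac1{4\pi}\sum_{m\le\ell}\frac{2m+1}{\ell+(\ell-m)(\ell+m+1)}\lesssim\log\ell.
$$
Since $\|Fv\|_{L^\infty}\le\rho(F)\|v\|$, we have $\|F\beta'F\|\le\|\beta'\|\rho(F)\|F\|$. With Lemma \ref{Khintchine} for $p=20$, this gives $\IE\|F\CV F\|\lesssim\ell^{-9/20}\sqrt{\log\ell}$. It is thus likely that
\begin{equation}\label{Weighted}
\|F\CV F\|\le\ell^{-2/5}.
\end{equation}

\noindent\textbf{Step 2: a negative direction in $\CY_\ell$.} Let $Y=Y_\xi+Y_\beta$ be the compression of $\CV$ to $\CY_\ell$, and $d:=2\ell+1$. By \eqref{Weighted}, it is likely that $\|Y\|\le\ell^{3/5}$. Since $\tr Y=\frac d{4\pi}(\xi(1)+\beta(1))$, it is likely that $|\tr Y|\le\ell^{6/5}$.

Let $Z(x,y)$ be the kernel of the projector onto $\CY_\ell$, so that $|Z|\le\frac d{4\pi}$ and $\iint Z^2=d$. The variable $\|Y_\xi\|_\HS^2$ has the form of Lemma \ref{Wick} with $K=Z^2$. Its mean is $\int Z(x,x)^2\drm x=\frac{d^2}{4\pi}$ and its variance is $O(d^3)$. Moreover $\|Y_\beta\|_\HS^2\le\frac d{4\pi}\|\beta'\|^2=o(\ell^2)$. By Chebyshev's inequality, it is likely that $\tr Y^2\ge\ell^2/4$.

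On these events $\tr|Y|\ge\tr Y^2/\|Y\|\ge\ell^{7/5}/4$. The negative eigenvalues of $Y$ sum to $\frac12(\tr Y-\tr|Y|)$, and there are at most $d$ of them. Hence it is likely that some unit vector $f\in\CY_\ell$ satisfies $\langle f,\CV f\rangle\le-\ell^{2/5}/20$.

\medskip

\noindent\textbf{Step 3: a trial space for $L+\CV$.} Let $E'$ be the $n$-dimensional space of vectors $v=w+tf$, with $w\in\bigoplus_{m<\ell}\CY_m$ and $t\in\mathbb R$. Set $z:=\|F^{-1}w\|$. Since $\lambda_n-L\ge2\ell$ in degrees less than $\ell$, we have $\langle w,(\lambda_n-L)w\rangle\ge\frac23z^2$ and $z^2\ge3\ell\|w\|^2$. Using \eqref{Weighted} and $2\ell^{1/10}z|t|\le\frac16z^2+6\ell^{1/5}t^2$, we obtain for large $\ell$
\begin{equation}\label{Trial}
\langle v,(L+\CV-\lambda_n)v\rangle\le-\frac23z^2+\ell^{-2/5}z^2+2\ell^{1/10}z|t|-\frac{\ell^{2/5}}{20}t^2\le-\frac{\ell^{2/5}}{30}\|v\|^2.
\end{equation}

\noindent\textbf{Step 4: a trial space for $H$.} Take $s=\frac35$, so that $r=\frac45$ and $\kappa=\frac1{10}$, and let $(B,R)=\Xi_0$. In this step $\eps=0$, and $C$ denotes almost surely finite random constants independent of $\ell$. Let $J$ be the least integer with $2^J\ge\ell^{24}$, and $B':=(1-P_J)B$. By Proposition \ref{Scales}, $\sum_j2^{j/12}\|R_j\|_{s\to-s}$ is almost surely finite. Hence
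$$
\Big\|\sum_{j\ge J}R_j\Big\|_{s\to-s}\le C\ell^{-2},\qquad\|B'\|_{0\to s}\le\chi2^{-J/5}\le C\ell^{-4},\qquad\Big\|\sum_{j<J}S_j\Big\|\le C\log\ell.
$$
For large $\ell$ and $v\in E$, set $u:=(1+B')^{-1}v$. Then $P_Ju=v$, $\|u-v\|_s\le C\ell^{-4}\|v\|$ and $\|u\|_s+\|v\|_s\le C\ell\|v\|$. By triangularity,
$$
u+Bu=v+P_JBu=v+\sum_{j<J}A^{-1}T_jv,
$$
so $u\in\CQ$. For $j<J$, the matrices $D_j$ and $W_j$ only see $P_Ju=v$. Expanding the square as in Proposition \ref{Square} gives
$$
q(u)=\|v\|_1^2+\xi(v^2)+\Big\langle u,\Big(\beta+\sum_{j<J}S_j+\sum_{j\ge J}R_j\Big)u\Big\rangle\le\langle v,(A+\CV)v\rangle+C\log\ell\,\|v\|^2.
$$
By \eqref{Trial} and $\|v\|\le\|u\|$, it is likely that $q(u)\le(a_n-\ell^{1/3})\|u\|^2$ on the $n$-dimensional space $(1+B')^{-1}E'$. The min-max principle gives the first claim. A sequence of events whose probabilities tend to $1$ occurs infinitely often almost surely, which gives the second.
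\end{proof}

\end{document}
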